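\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label={\textnormal{(\roman*)}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bn}[1]{\mathtt{#1}}
\newcommand{\cd}[1]{\mathsf{#1}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\oc}{\overline{c}}
\newcommand{\ove}{\overline{e}}
\newcommand{\Rext}{\mathbb{R}_{\text{ext}}}
\DeclareMathOperator{\ERT}{ERT}

\title{The threshold for extremal $\beta$-free binary words is $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A $\beta$-free word over a fixed alphabet is \emph{extremal} if no $\beta$-free word arises from it by the insertion of one letter. Mol, Rampersad, and Shallit constructed arbitrarily long extremal $\beta$-free binary words for $2^+\leq\beta\leq 8/3$, and asked for the full range of such $\beta$. We prove that it is $2^+\leq\beta\leq 3$. For $8/3<\beta\leq 3$, and in particular for cube-free words, every sufficiently large length occurs. For $\beta>3$, there is no extremal $\beta$-free word over any alphabet with at least two letters. This proves two conjectures of Mol, Rampersad, and Shallit.
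\end{abstract}

\section{Introduction}

Our terminology follows Lothaire~\cite{Lothaire}. Let $\Sigma_n=\{\bn{0},\bn{1},\ldots,\bn{n-1}\}$. We number the letters of a word $w$ from $0$, and write $w[i,j)=w_i\cdots w_{j-1}$. The word $w$ has \emph{period} $p$ if $w_i=w_{i+p}$ whenever both letters exist, and its \emph{exponent} is its length divided by its least period. A \emph{run} of $w$ is a maximal block of equal letters. A \emph{maximal repetition} of $w$ is an occurrence of a factor of exponent at least $2$ that cannot be extended in either direction without increasing its least period.

The set $\Rext$ of extended reals contains each real number $b$, together with a symbol $b^+$ placed immediately above $b$. For $\beta\in\Rext$, a word is \emph{$\beta$-free} if all of its factors have exponent less than $\beta$. Thus the square-free, overlap-free, and cube-free words are the $2$-free, $2^+$-free, and $3$-free words. An \emph{extension} of a word over $\Sigma_n$ is obtained by inserting one letter of $\Sigma_n$ at any position, the two ends included. A $\beta$-free word is \emph{extremal} if none of its extensions is $\beta$-free.

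Extremal words were introduced by Grytczuk, Kordulewski, and Niewiadomski~\cite{GKN}, who found arbitrarily long extremal square-free ternary words. Mol and Rampersad~\cite{MR} determined the lengths of these words. Hong and Zhang~\cite{HZ} proved that there is no extremal square-free word over $17$ or more letters, and Hng and Rathke~\cite{HR} recently lowered this to $5$ letters.

The binary case was taken up by Mol, Rampersad, and Shallit~\cite{MRS}. They determined the lengths of the extremal overlap-free binary words, and proved the following.

\begin{theorem}[{\cite[Theorem~1.4]{MRS}}]\label{Known}
If $2^+\leq\beta\leq 8/3$, then arbitrarily long extremal $\beta$-free words exist over $\Sigma_2$.
\end{theorem}

They asked for all $\beta$ with this property~\cite[Problem~1.3]{MRS}. They conjectured that extremal $\beta$-free words do not exist once $\beta$ is large enough, both over $\Sigma_2$ and over every $\Sigma_n$~\cite[Conjectures~1.5 and~5.3]{MRS}, and they mentioned $8/3$ as a possible threshold for $\Sigma_2$. We know of no later progress on these questions. Our main result solves the problem, and shows that the threshold is larger than $8/3$.

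\begin{theorem}\label{Main}
Let $\beta\in\Rext$. There are arbitrarily long extremal $\beta$-free words over $\Sigma_2$ if and only if $2^+\leq\beta\leq 3$.
\end{theorem}

For $\beta\leq 2$, there are only finitely many $\beta$-free binary words. So Theorem~\ref{Main} follows from Theorem~\ref{Known} and the next two theorems.

\begin{theorem}\label{Exist}
Let $\beta\in\Rext$ satisfy $8/3^+\leq\beta\leq 3$. Then there is an extremal $\beta$-free word over $\Sigma_2$ of every sufficiently large length.
\end{theorem}

\begin{theorem}\label{None}
Let $n\geq 2$. Every word $w$ over $\Sigma_n$ has an extension in which every factor of exponent greater than $3$ is already a factor of $w$. Consequently, for $\beta\geq 3^+$, there is no extremal $\beta$-free word over $\Sigma_n$.
\end{theorem}

Theorem~\ref{None} proves both conjectures, with a bound that does not depend on $n$. The proofs of Theorems~\ref{Exist} and~\ref{None} do not use a computer.

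For Theorem~\ref{Exist}, we follow the plan of~\cite{GKN,MRS}: we concatenate blocks that admit no internal insertion, and then treat the two ends. At the ends we use nested repetitions, in the spirit of the maximal power-free words of Bean, Ehrenfeucht, and McNulty~\cite{BEM}. For Theorem~\ref{None}, we count the insertions that can fail, as was done for squares in~\cite{HZ,HR}. Our means of counting is the Lyndon root method of Bannai et al.~\cite{Runs}.

We prove Theorem~\ref{Exist} in Section~\ref{ExistSection}. We prove Theorem~\ref{None} for $n\geq 3$ in Section~\ref{LargeSection}, and for $n=2$ in Section~\ref{BinarySection}. We finish with some open problems.

\section{Extremal binary words for \texorpdfstring{$8/3<\beta\leq 3$}{8/3 < beta <= 3}}\label{ExistSection}

The \emph{code} of a binary word is the sequence of the lengths of its runs. For example, the code of $\bn{0110100}$ is $\cd{12112}$. Define a morphism $H$ on $\Gamma=\{\cd a,\cd b,\cd c,\cd d,\cd e\}$ by the following table.
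\[
\begin{array}{c|l|c|c}
x & H(x) & \text{sum} & \text{length}\\ \hline
\cd a & \cd{121\;222\;121} & 14 & 9\\
\cd b & \cd{121\;2222\;121} & 16 & 10\\
\cd c & \cd{121\;222\;1\;22\;1\;222\;121} & 26 & 16\\
\cd d & \cd{121\;222\;1\;22\;1\;22\;1\;222\;121} & 31 & 19\\
\cd e & \cd{121\;222\;1\;22\;1\;22\;1\;22\;1\;222\;121} & 36 & 22
\end{array}
\]
For $t\in\Gamma^*$, let $h(t)$ be the binary word that begins with $\bn0$ and has code $H(t)$. It is a concatenation of \emph{blocks}, one for each letter of $t$. The \emph{weight} of $t$ is $\wt t=|h(t)|$, and $t$ is \emph{even} if $|H(t)|$ is even. We write $\widetilde t$ for the reversal of $t$. Note that each $H(x)$ is a palindrome.

\begin{lemma}\label{Local}
Let $t\in\Gamma^*$ have length at least $2$, and begin and end with $\cd a$. Then every extension of $h(t)$ contains a cube, except possibly for the four obtained by adding a letter at an end.
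\end{lemma}

\begin{proof}
A binary word contains a cube if its code contains $\cd3$, or one of
\begin{equation}\label{Patterns}
x\cd{1111}y,\qquad x\cd{22222}y,\qquad x\cd{12121}y,\qquad x\cd{21212},\qquad \cd{21212}y,
\end{equation}
where $x$ and $y$ are arbitrary entries. An internal insertion changes the code by $\cd2\to\cd3$, by $\cd1\to\cd2$, or by $\cd2\to\cd{111}$.

Consider $\cd1\to\cd2$, where the $\cd1$ is not the first or last entry. If it is next to a boundary between blocks, where the code reads $\cd{2121}\,\cd{1212}$, then we create $x\cd{21212}$ or $\cd{21212}y$. Otherwise it lies between two strings of $\cd2$'s of total length at least $4$, and we create $x\cd{22222}y$.

Consider $\cd2\to\cd{111}$. If the $\cd2$ is next to a $\cd1$, then we create $x\cd{1111}y$. Otherwise it is preceded by $\cd{1212}$ or followed by $\cd{2121}$, and we create $x\cd{12121}y$. The entries $x$ and $y$ exist even in the first and last blocks, since the middle $\cd2$ of $H(\cd a)$ has both of these contexts.
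\end{proof}

For distinct $x,y\in\Gamma$, let $\lambda(x,y)$ be the length of the longest common prefix of $h(x)$ and $h(y)$. Then $\lambda(\cd b,y)=11$ for all $y$, $\lambda(\cd a,y)=14$ for $y\in\{\cd c,\cd d,\cd e\}$, $\lambda(\cd c,y)=21$ for $y\in\{\cd d,\cd e\}$, and $\lambda(\cd d,\cd e)=26$.

Let $z$ be an occurrence of a factor of $t$ with period $\pi\leq|z|$. Suppose that $z$ cannot be extended in $t$ with period $\pi$, and that its first $\pi$ letters form an even word of weight $p$. Then the blocks of $z$ form a factor of $h(t)$ with period $p$. We call the longest extension of this factor with period $p$ the \emph{lift} of $z$. If $z$ is followed by $x$ where the period predicts $y$, then the lift has exactly $\lambda(x,y)$ further letters on the right, and likewise on the left. (When one of $x,y$ is $\cd a$, the agreement does not pass the end of that block, since the next block starts a new run.)

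\begin{lemma}\label{Lift}
Let $F$ be a maximal repetition of $h(t)$ with least period $p$ and exponent greater than $8/3$. Then $F$ is the lift of some $z$ as above, with the same $p$, and with $|z|\geq 2\pi$.
\end{lemma}

\begin{proof}
The code $H(t)$ contains none of $\cd3$, $\cd{1111}$, $\cd{12121}$, $\cd{21212}$. Hence $p\geq4$, and so $|F|\geq 2p+3$. The factors $\bn{0101}$ and $\bn{1010}$ occur in $h(t)$ exactly at the boundaries between blocks.

Suppose that $F$ contains neither of them. Then $F$ lies in one block extended by a letter on each side. In the five blocks, the distances between consecutive runs of length $1$ are
\[
(3,7,3),\quad (3,9,3),\quad (3,7,5,7,3),\quad (3,7,5,5,7,3),\quad (3,7,5,5,5,7,3).
\]
Let a period of $F$ contain $\nu$ runs of length $1$. If $\nu=0$, then $|F|\leq10$. Otherwise $F$ spans $2\nu-1$ consecutive distances with period $\nu$, and any $\nu$ consecutive ones among them add up to $p$ and span an even number of runs. The possibilities are $(7)$, with $p=7$ and $|F|\leq16$; $(3,7,3)$ and $(3,9,3)$, with $|F|<2p$; and $(5,5,5)$, with $p=10$ and $|F|\leq 26$. In each case the exponent is less than $8/3$.

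So $F$ contains $\bn{0101}$ or $\bn{1010}$, and hence two copies of it at distance $p$. Translation by $p$ preserves the block boundaries within $F$, so $F$ is the lift of some $z$. Let $x$ and $y$ be the letters that the period predicts just after and just before $z$. Put $\lambda(x)=\max_{x'\neq x}\lambda(x,x')$, and note that $\lambda(x)\leq\wt x$. If $|z|\leq2\pi-2$, then $\wt z\leq 2p-\wt x-\wt y$, and so $|F|\leq2p$. If $|z|=2\pi-1$, then $x=y$ and $|F|-2p\leq2\lambda(x)-\wt x$. For $x=\cd a,\cd b,\cd c,\cd d,\cd e$, this bound is $14,6,16,21,16$. Since $\cd a$ and $\cd d$ are not even, $p$ is at least $28,16,26,45,36$, respectively. So $|F|\leq 8p/3$, a contradiction. Hence $|z|\geq2\pi$.
\end{proof}

Call a word over $\{\cd a,\cd b,\cd d,\cd e\}$ a \emph{filler} if it is square-free, begins with $\cd a$, and ends with $\cd d$.

\begin{lemma}\label{Filler}
For every sufficiently large $N$ and every $\epsilon\in\{0,1\}$, there is a filler $V$ with $\wt V=N$ and $|H(V)|\equiv\epsilon\pmod 2$.
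\end{lemma}

\begin{proof}
For any word $V$ over $\{\cd a,\cd b,\cd d,\cd e\}$, the table shows that $\wt V+2|H(V)|$ is congruent modulo $4$ to the number of $\cd d$'s in $V$. By Thue's theorem (see~\cite{Lothaire}), there is an infinite square-free word over $\{\cd b,\cd d,\cd e\}$ beginning with $\cd b$. Any four consecutive letters of it include all three letters. Take its shortest prefix that ends with $\cd d$, has weight greater than $N$, and has a number of $\cd d$'s congruent to $N+2\epsilon$ modulo $4$. This prefix has weight $N+2j$, where $j$ is a positive integer bounded independently of $N$. Change its first $j$ occurrences of $\cd b$ to $\cd a$. The result is still square-free, has weight $N$, and has the required parity by the congruence.
\end{proof}

The occurrences of $\cd c$ cut a word over $\Gamma$ into (possibly empty) \emph{segments}. A square containing $\cd c$ has the form
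\begin{equation}\label{Square}
(s\,\cd c\,S_1\,\cd c\cdots\cd c\,S_{k-1}\,\cd c\,r)^2,
\end{equation}
where $S_1,\ldots,S_{k-1},S_k,S_1,\ldots,S_{k-1}$ are consecutive segments, each lying between two $\cd c$'s, and $S_k=rs$. Here $s$ is a suffix of the segment before these, and $r$ is a prefix of the segment after them. In particular, a segment that is more than twice as long as every other segment cannot be one of the $S_i$.

\begin{proposition}\label{BelowThree}
Theorem~\ref{Exist} holds for $8/3^+\leq\beta<3$.
\end{proposition}

\begin{proof}
Write $\beta\in\{\beta_0,\beta_0^+\}$ with $8/3\leq\beta_0<3$. Let $N(p)$ be the largest integer with $N(p)/p<\beta$. Then $N(p)-2p=(\beta_0-2)p+O(1)$, and this quantity grows by $0$ or $1$ when $p$ grows by $1$. So it takes every large integer value $K$, at some $p$ with $p-K=\kappa K+O(1)$, where $\kappa=(3-\beta_0)/(\beta_0-2)>0$.

Fix a long word $U$ over $\{\cd b,\cd d,\cd e\}$, not ending with $\cd d$, such that $\cd{ed}U$ is square-free. Choose $p_1$ with $N(p_1)-2p_1=\wt U+35$. By Lemma~\ref{Filler}, there is a filler $V$ such that $U\cd cV\cd c$ is even and has weight $p_1$. Put
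\[
z_1=U\,\cd cV\cd c\,U\,\cd cV\cd c\,U,\qquad W=\cd d\,z_1\,\cd a.
\]
Similarly, choose $p_2$ with $N(p_2)-2p_2=\wt W+21$, and a filler $V'$ such that $W\cd cV'\cd c$ is even and has weight $p_2$. Since $U$ is long and $\wt W>3\wt U$, we have $V'\neq V$. Finally, let $X$ be any sufficiently long filler, and put
\[
z_2=W\,\cd cV'\cd c\,W\,\cd cV'\cd c\,W,\qquad t=\widetilde{z_2}\;\cd{ec}\,X\,\cd{ce}\;z_2.
\]
By varying $X$, we can give $h(t)$ any sufficiently large length. We claim that $h(t)$ is extremal $\beta$-free.

The lift of $z_1$ in any copy of $W$ has period $p_1$ and length
\[
2p_1+\wt U+\lambda(\cd c,\cd d)+\lambda(\cd a,\cd c)=N(p_1).
\]
The lift of $z_2$ has period $p_2$ and length $2p_2+\wt W+\lambda(\cd c,\cd e)=N(p_2)$. Both the lift of the last $z_1$ and the lift of $z_2$ are suffixes of $h(t)$. Repeating the last letter of $h(t)$ turns the final block $\cd a$ into a prefix of a block $\cd c$, and so prolongs the first of these lifts. Appending the other letter starts a new block, and so prolongs the second. Either way we obtain a factor of exponent at least $\beta$. The left end is symmetric, and Lemma~\ref{Local} handles all other extensions.

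It remains to show that $h(t)$ is $\beta$-free. The segments of $t$ to the right of $X$ are
\[
\cd{ed}U,\ V,\ U,\ V,\ U\cd a,\ V',\ \cd dU,\ V,\ U,\ V,\ U\cd a,\ V',\ \cd dU,\ V,\ U,\ V,\ U\cd a,
\]
and those to the left of $X$ are their mirror images. All segments are nonempty and square-free, so every square in $t$ has the form~\eqref{Square}. Adjacent segments have different first letters and different last letters, so $k\geq2$. Since $X$ is long, we may assume by symmetry that the $2k-1$ segments in~\eqref{Square} belong to the displayed list. Fillers alternate with other segments, so $k$ is even. If $k=2$, then the three segments are $V,U,V$. If $k\geq4$, then $k=6$, because the segments that are not fillers recur only at distances divisible by $6$. So every square of $t$ lies in a copy of $z_1$, of $z_2$, or of a reversal of one of these, and has the corresponding period. By Lemma~\ref{Lift}, every maximal repetition of $h(t)$ of exponent greater than $8/3$ has exponent $N(p_1)/p_1$ or $N(p_2)/p_2$. Both are less than $\beta$.
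\end{proof}

\begin{proposition}\label{Three}
Theorem~\ref{Exist} holds for $\beta=3$.
\end{proposition}

\begin{proof}
Let $X$ be any sufficiently long filler, and put
\[
t=\cd{accb}\;\cd c\,X\,\cd c\;\cd{bcca},\qquad Z=\cd{abcca},\qquad Q=\cd{1\,222\,121}\;H(\cd{bcca}\,ZZ)\;\cd1.
\]
Let $w$ be a binary word with code $\widetilde Q\,H(t)\,Q$. By varying $X$, we can give $w$ any sufficiently large length. We use two observations.
\begin{enumerate}
\item The lift of $\cd{cc}$ in $\cd{bcca}$ has period $26$ and length $11+52+14=77$.
\item The word $Z$ is even and has weight $96$. Let $S$ be the suffix of $w$ that starts at the last letter of the part with code $H(t)$. Then $S$ has code $\cd1Q$. So, up to complementation, $S$ is the factor $h(Z^4)[2,289)$, of period $96$ and length $287$.
\end{enumerate}

We first check the extensions, and by symmetry we consider only the right half of $w$. Appending a new run to $w$ prolongs $S$ to a cube. The proof of Lemma~\ref{Local} applies to all other insertions, except for $\cd1\to\cd2$ in two pairs $\cd{11}$. One pair is at the boundary between $H(t)$ and $Q$, and the other is at the end of $Q$. In each pair, the first $\cd1$ ends a copy of $H(\cd{bcca})$, so changing it prolongs the lift in (i) to a cube. Changing the second $\cd1$ creates $x\cd{21212}$.

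Now we show that $w$ is cube-free. The code of $w$ contains $\cd{1122}$ only once, at the boundary between $H(t)$ and $Q$. So $\bn{0101100}$ and its complement occur only once in total. This factor has least period $6$, so a cube containing it would contain it twice. Hence no cube contains it, and the same holds for its mirror image. Up to reversal and complementation, any cube of $w$ therefore lies in $S$, or in $h(t)$ extended by four letters on each side. In the latter case it lies in $h(\cd et\cd e)$.

By~\eqref{Square}, the only squares in $\cd et\cd e$ are the two copies of $\cd{cc}$. The squares in $Z^4$ are $\cd{cc}$, $\cd{aa}$, and squares whose period is a multiple of $5$. The word $\cd a$ is not even, and $S$ is too short to contain a cube of period at least $96$. So by Lemma~\ref{Lift}, a cube of $w$ would have period $26$ and lie in a lift of $\cd{cc}$. This is impossible by (i).
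\end{proof}

Propositions~\ref{BelowThree} and~\ref{Three} prove Theorem~\ref{Exist}.

\section{Obstructions, and alphabets of size at least three}\label{LargeSection}

Let $w'$ be an extension of $w$. An \emph{obstruction} to $w'$ is a maximal repetition $F$ of $w'$ that has exponent greater than $3$ and is not a factor of $w$. To prove Theorem~\ref{None}, we must find an extension with no obstruction.

We use the following notation for the rest of the paper. The inserted letter is $c$, and it lies in a run $c^k$ of $w'$. We call $k$ the \emph{order} of the extension. Deleting any letter of this run gives $w$, so an obstruction $F$ contains the whole run. Write $F=uc^kv$, and let $p$ be the least period of $F$. If $k\leq3$, as we now assume, then $p\geq2$. Put
\[
L=uc^{k-1},\qquad R=c^{k-1}v,\qquad \ell=|L|,\qquad m=|R|.
\]
We regard $L$ and $R$ as occurrences in $w$. Since $|F|\geq3p+1$, we have
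\begin{equation}\label{Sum}
\ell+m\geq3p+k-1.
\end{equation}

We call $F$ a \emph{left} obstruction if $m\leq p+k-2$. Then $\ell\geq2p+1$, so $L$ is a maximal repetition of $w$. The extension is obtained by inserting, just after $L$, the letter predicted by its period. \emph{Right} obstructions are defined symmetrically.

Otherwise $\ell,m\geq p+k-1$, and we call $F$ \emph{central}. Then $F$ contains $c^kyc^kyc^k$, centred at the insertion, where $|y|=p-k\geq1$ and $y$ neither begins nor ends with $c$. So $w$ contains $c\rho c$, where
\[
\rho=c^{k-1}\,y\,c^{k-1}\,y\,c^{k-1}.
\]
Put $x=c^{k-1}y$, and let $\pi$ be the length of the primitive root of $x$. Then $\rho$ is a maximal repetition of $w$ with least period $\pi$. It determines the extension, which inserts the letter following $\rho$ at the middle of $\rho$. If $x$ is not primitive, then $|\rho|\geq4\pi$. If $x$ is primitive, then $|\rho|=2\pi+k-1$. Suppose that $F$ extends $e_L$ letters beyond $\rho$ on the left, and $e_R$ letters on the right. Since $|F|\geq 3p+1$, we have
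\begin{equation}\label{Beyond}
e_L+e_R\geq|y|+3.
\end{equation}

For large alphabets, the following inequality suffices. It is established in the proof of the bound on the sum of exponents in~\cite[Section~3]{Runs}, where maximal repetitions are called runs.

\begin{theorem}[Bannai et al.~\cite{Runs}]\label{RunsTheorem}
For every nonempty word $w$, we have $\sum_r\lfloor e_r-1\rfloor\leq|w|-1$, where $r$ ranges over the maximal repetitions of $w$, and $e_r$ is the exponent of $r$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{None} for $n\geq3$]
We may assume that $w$ is nonempty. It has $(n-1)|w|+n>2|w|$ distinct extensions. Suppose that each has an obstruction, and fix one for each. Assign an extension of order $k\geq3$ to the run $c^{k-1}$ of $w$. Assign any other extension to $L$, $R$, or $\rho$, according as its obstruction is left, right, or central. A maximal repetition receives at most two extensions if its period is $1$, and at most three otherwise. By Theorem~\ref{RunsTheorem}, we reach a contradiction once we show that a maximal repetition of exponent less than $3$ cannot receive three.

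Suppose that $\rho$ does. For its central obstruction, $x$ is primitive. Since $\rho$ also receives a left obstruction, we have $|\rho|\geq2\pi+1$, so $k=2$ and $\rho=cycyc$. Let $d$ be the first letter of $y$, and let $q$ be the suffix of $w$ that follows $\rho$. The left obstruction comes from inserting $d$ between two $c$'s. By~\eqref{Sum} and the definition of a left obstruction, it extends exactly $\pi-1$ letters beyond the insertion. Hence
\begin{equation}\label{Exact}
\text{$dq$ begins with $yc$, but not with $ycd$.}
\end{equation}
The central obstruction shows that $q$ and $(cyc)^\omega$ agree in their first $e_R$ letters. Therefore the prefix of $yc$ of length $\min(e_R,|y|)+1$ is a prefix of $(dc)^\omega$. Symmetrically, the suffix of $cy$ of length $\min(e_L,|y|)+1$ has period $2$. By~\eqref{Beyond}, either one of these is the whole word, or they overlap in at least two letters of $y$. So $cy$ is a power of $cd$, and primitivity gives $y=d$. Now $e_L+e_R\geq4$, and by symmetry we may assume that $e_R\geq2$. Then $q$ begins with $cd$, contradicting~\eqref{Exact}.
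\end{proof}

\section{No extremal binary words for \texorpdfstring{$\beta>3$}{beta > 3}}\label{BinarySection}

A binary word $w$ has only $|w|+2$ extensions, so we need a finer count. We select a set of extensions, and show that most of their obstructions can be counted by the places where $w$ passes from $\bn{00}$ to $\bn{11}$ or back. The remaining obstructions are treated locally. We write $\oc$ for the complement of the letter $c$.

A run of $w$ is \emph{thick} if it has length at least $2$, and is a \emph{singleton} otherwise. The singletons between two consecutive thick runs form a \emph{gap}, and their number is its \emph{width}. The two thick runs use the same letter exactly when the width is odd. Gaps of odd width are \emph{inner}, and gaps of even width (possibly $0$) are \emph{transitions}. Let $\tau$ be the number of transitions.

If $\tau=0$, then we may assume that $w$ avoids $\bn{00}$. Double a $\bn0$ of $w$, or append $\bn0$ if there is none. An obstruction would contain the new factor $\bn{00}$ (or $\bn0$), and hence contain it three times, which is impossible. So we assume that $\tau\geq1$.

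The transitions divide the thick runs into $\tau+1$ \emph{groups}. The \emph{sides} of a group are the transitions next to it. The first and last groups have one side, and all others have two. For a group $G$, we denote its thick runs by $X_1,\ldots,X_g$, their lengths by $x_1,\ldots,x_g$, and the widths of its inner gaps by $s_1,\ldots,s_{g-1}$. We state everything for a group of $\bn1$'s; for a group of $\bn0$'s, exchange the letters. The group $G$ \emph{selects} the following extensions.
\begin{enumerate}[label=(S\arabic*)]
\item Double any singleton $\bn0$ in an inner gap of $G$.
\item For each side of $G$, take one \emph{side extension}. If the side has positive width, double the singleton $\bn0$ next to $G$. If it has width $0$, let $X$ be the run of $G$ next to it. If $|X|=2$, lengthen $X$. If $|X|\geq3$, insert $\bn0$ into $X$ so as to cut off the single letter next to the side.
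\item If $g\leq2$, lengthen any run of $G$ of length $2$.
\item If no inner gap of $G$ has width $1$, double the singleton $\bn1$ in any inner gap of width $3$ whose two thick runs both have length at least $3$.
\item If $G$ is a single run $\bn{11}$ with two sides of width $0$, insert $\bn0$ in its middle.
\end{enumerate}
All of these have order at most $3$, and no extension is selected by two groups.

For the rest of the section, suppose that every selected extension has an obstruction, and fix one for each. For (S5) only, we adjust the three types: $F$ is \emph{left} if $m\leq p-1$, \emph{right} if $\ell\leq p+2$, and \emph{central} otherwise. So a right obstruction of (S5) satisfies only $m\geq2p-2$, while a central one satisfies $\ell\geq p+3$. This is the only asymmetry between left and right. In (S5), the inserted letter is the middle letter of $cc\,\oc\,c\,\oc\,cc$. Since $|F|\geq7$, the obstruction contains $cc$. If it is central, then $y$ begins with $\oc cc$ and ends with $cc\oc$.

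An obstruction is \emph{mixed} if it contains both $\bn{00}$ and $\bn{11}$. It is \emph{symmetric} if it is mixed and central, $k=2$, and $y$ avoids $cc$. It is \emph{regular} if it is mixed but not symmetric, or if it is a central obstruction of (S5).

\subsection*{Counting the regular obstructions}

The next lemma is a variant of the Lyndon root argument of~\cite{Runs}, in which we compare only the suffixes that follow a doubled letter.

Let $\Pi$ be a bi-infinite word of least period $\pi$ that contains $\bn{00}$ and $\bn{11}$. Suppose that $w[a,b)=\Pi[a,b)$, and that $b=|w|$ or $w_b\neq\Pi_b$. Put $e=\Pi_b$, and order words lexicographically with $\ove<e$, a proper prefix being smaller. A position of $w$ or of $\Pi$ is \emph{marked} if it is immediately preceded by $ee$. Let $J$ be the set of marked positions of $\Pi$ at which the suffix of $\Pi$ is least. It is a residue class modulo $\pi$. An \emph{anchor} of $w[a,b)$ is a position $j\in J$ with $a<j\leq b-\pi$.

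\begin{lemma}\label{Anchor}
An anchor $j$, together with $w$, determines $e$, $\pi$, and $b$. Moreover, $w_j=\ove$. If $j\geq a+2$, then a transition of $w$ other than the last one starts at $j$.
\end{lemma}

\begin{proof}
The word $\Pi$ contains $ee(\ove e)^i\ove\,\ove$ for some $i\geq0$. So its suffix at $j$ is less than $(\ove e)^\omega$, and therefore begins with $(\ove e)^{i'}\ove\,\ove$ for some $i'\geq0$. Since $w[j,j+\pi)$ ends with $ee$, it contains this prefix. This proves the last two claims.

We have $e=w_{j-1}$. We show that $j+\pi$ is the first marked position of $w$ after $j$ at which the suffix of $w$ is smaller than the suffix at $j$. This determines $\pi$, and hence $b$. The suffix at $j+\pi$ is smaller because of the mismatch at $b$. Let $i$ be marked in $w$, with $j<i<j+\pi$. Then $i\geq j+2$, so $i$ is marked in $\Pi$. Put $q=\Pi[i,j+\pi)$, and write $\sigma_r$ for the suffix of $\Pi$ at $r$. If $\sigma_j$ began with $q$, then $q$ would end with $ee$, the position $j+|q|$ would be marked, and
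\[
\sigma_j=q\,\sigma_{j+|q|}>q\,\sigma_{j+\pi}=\sigma_i,
\]
contrary to the choice of $J$. So $\sigma_i$ exceeds $\sigma_j$ within its first $|q|$ letters, and the same comparison holds in $w$.
\end{proof}

\begin{proposition}\label{Regular}
There are at most $2\tau-2+N_3$ regular obstructions, where $N_3$ is the number of inner gaps of width $3$ in $w$.
\end{proposition}

\begin{proof}
The starting positions of the transitions other than the last are \emph{forward slots}. Reading $w$ backwards gives \emph{backward slots}. The position just after an inner gap of width $3$ is an \emph{extra slot}. There are $2\tau-2+N_3$ slots in all, and we assign distinct slots to the regular obstructions.

Let $F$ be a regular left obstruction. Take $w[a,b)=L$, and let $\Pi$ be the periodic continuation of $F$, so that $e=c$. Let $j$ be the largest anchor. Then $j+2p>b$, and $\ell\geq2p+1$ gives $j\geq a+2$. Assign the forward slot $j$ to $F$. Right obstructions receive backward slots in the same way. Here we must also allow (S5) with $2p-2\leq m\leq2p$. After reversal, this means that $2p-2\leq\ell\leq2p$ and $m\geq p\geq3$. Then $\Pi[b-1,b+4)=\oc\,c\,\oc\,cc$, so none of $b+1,b+2,b+3$ is marked. Hence $j+2p\geq b+4$, and again $j\geq a+2$.

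Let $F$ be a regular central obstruction. Take $w[a,b)=\rho$, and let $\Pi$ be the periodic continuation of $\rho$, so that $e=\oc$. By regularity, $\Pi$ contains $\bn{00}$ and $\bn{11}$.

By Lemma~\ref{Anchor}, a slot determines $e$, $\pi$, and $b$, and hence determines $L$ or $\rho$. So no slot can serve two left obstructions, two right obstructions, or two central obstructions. It remains to find for each regular central $F$ a slot not taken by a left or right obstruction.

\textbf{Case I:} $x$ is not primitive. Since $|\rho|\geq4\pi$, there is an anchor $j\geq a+2$ with $j+2\pi\leq b$. It is not taken, since left obstructions use the largest anchor.

\textbf{Case II:} $x$ is primitive and $k=1$. Here $\rho=yy$. If the factor $\oc\,\oc$ before the positions of $J$ lies inside a copy of $y$, then its first copy in $\rho$ gives an anchor $j\geq a+2$. Otherwise it straddles two copies of $y$, and $j=a+1$ is an anchor. For (S2), we may assume by reversal that $y$ begins with $\oc\,\oc$, and then $j=a+1$ is excluded because $w_j=c$. For (S5), the bound $\ell\geq p+3$ shows that position $a+1$ lies between $cc\,\oc\,c\,\oc$ and $cc$, so it is an extra slot.

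A left obstruction taking the slot $j$ would come from inserting $\oc$ at $b$, next to $w_{b-1}=\oc$. Its extension would have order at least $2$, so its word $L$ would have length at least $2\pi+1$. But that word is a suffix of $\rho$, and $|\rho|=2\pi$.

\textbf{Case III:} $x$ is primitive and $k\in\{2,3\}$. Every factor $\oc\,\oc$ of $\Pi$ lies inside a copy of $y$, so $|y|\geq2$ and there is an anchor $j\geq a+2$. Thus $\rho$ has a forward slot, and likewise a backward slot. We show that one of them is not taken.

Suppose that a left obstruction takes the forward slot. Its extension inserts $\oc$ at $b$, after the first $k-1$ letters of a run of $c$'s. By~\eqref{Sum}, it extends at least $3\pi-|\rho|=|y|$ letters beyond the insertion. So the second letter of $y$ is $w_b=c$.

Let $k=2$. A selected extension cuts a run after its first letter only if a thick run immediately precedes that run. So $y$ begins with $\oc c$ and ends with $\oc\,\oc$. If the backward slot were also taken, then $y$ would begin with $\oc\,\oc$, a contradiction.

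Let $k=3$. A selected extension cuts a run after its second letter only if that run has length $3$ and a thick run immediately follows it. So $w[b,b+3)=c\,\oc\,\oc$. If $e_R\geq3$, then $w[b,b+3)$ would be a prefix of $cy$, and hence equal to $c\,\oc\,c$. So $e_R\leq2$. If the backward slot were also taken, then $e_L\leq2$ as well, contradicting~\eqref{Beyond}.
\end{proof}

\subsection*{Charging the other obstructions}

Let $F$ be an obstruction that is not regular, and let its extension be selected by the group $G$ of $\bn1$'s. If $F$ is symmetric, we charge it to $G$. If $F$ avoids $\bn{00}$, we call it \emph{internal}, and charge it to $G$.

Otherwise $F$ contains $\bn{00}$ and avoids $\bn{11}$, and we call it an \emph{intrusion}. Its extension does not lengthen a run of $\bn1$'s. Nor is it of type (S1), since $F$ would then contain only one $\bn{00}$. So it is a side extension or (S5). For a side extension, we charge $F$ to the neighbouring group on that side. For (S5), we charge $F$ to the left or right neighbour of $G$, according as $F$ is left or right. Each group is thus charged with at most one intrusion from each side.

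We use the following observation repeatedly. Suppose that a period of $F$, read cyclically, contains $h\geq1$ thick runs of $\bn1$'s. Since $|F|\geq3p+1$,
\begin{equation}\label{ThreeRuns}
\text{$F$ meets at least $3h$ runs of $w'$ in a factor $\bn{11}$.}
\end{equation}
If $h=1$, then the gaps between these runs are equal, and those runs that have a $\bn0$ of $F$ on both sides have equal lengths.

\begin{lemma}\label{Symmetric}
At most one symmetric obstruction is charged to $G$. If there is one, then $G$ has two sides and $g$ is even. If moreover $g=2$, then $x_1=x_2$, and the widths of the two sides add up to $s_1-1$.
\end{lemma}

\begin{proof}
The word $w$ contains $cc\,y\,c\,y\,cc$, where $y$ contains $\oc\,\oc$ and avoids $cc$, and the middle $c$ is the doubled singleton. For (S2), one copy of $y$ would lie in a transition, and so would avoid $\oc\,\oc$. For (S4), the word $y$ would begin with $\oc cc$. So the extension is of type (S1), and the runs of $G$ are exactly the thick runs in $y\bn0y$. The doubled singleton is the middle letter of the maximal factor that contains $G$ and avoids $\bn{00}$. All claims follow.
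\end{proof}

\begin{lemma}\label{Internal}
An internal obstruction charged to $G$ belongs to the side extension of a side of width $0$, and $g\geq3$. Suppose that this is the right side and that $g\leq4$. Then $s_{g-2}=s_{g-1}$, and either $x_{g-1}=x_g-1$ or $x_{g-1}>x_g=2$. If moreover $s_{g-1}=3$, then $x_{g-2}=x_{g-1}$, and in the case $x_{g-1}>x_g$ the run $X_{g-2}$ is preceded by $\bn{010}$. The left side is symmetric.
\end{lemma}

\begin{proof}
The obstructions of (S5), and of extensions that double a $\bn0$, contain $\bn{00}$. For (S3), there are too few thick runs for~\eqref{ThreeRuns}. For (S4), the obstruction would contain $\bn{11011}$ by~\eqref{ThreeRuns}, and hence two copies of it at distance $p$. The only available copies are the two in the new factor $\bn{1110110111}$, so $p=3$. But then $|F|\leq8$, which is too short.

So consider the side extension of a right side of width $0$. The obstruction contains $\bn{11}$, as otherwise it would lie in $\bn{1010}$. By~\eqref{ThreeRuns}, we have $g\geq3$. If $g\leq4$, then $h=1$, and $F$ meets $X_{g-2}$, $X_{g-1}$, and the modified run $X_g$. Hence $s_{g-2}=s_{g-1}$.

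If $X_g$ is cut, then $x_{g-1}=x_g-1$, and $F$ ends at most three letters after the shortened run. When $s_{g-1}=3$, we have $p=x_{g-1}+3$, so $F$ includes the $\bn0$ before $X_{g-2}$. Hence $x_{g-2}=x_{g-1}$.

If $X_g$ is lengthened, then $x_{g-1}\geq3$, and $F$ ends at most one letter after the new run $\bn{111}$. So $F$ includes the $3p$ letters that end with this run. These include $X_{g-2}$ and a whole gap before it, which gives the remaining claims.
\end{proof}

\begin{lemma}\label{Intrusion}
Suppose that an intrusion is charged to $G$ from its right side, of width $s$. Then $g\geq2$. If $s>0$ and $g=2$, then $x_2=2$ and $s_1=s-1$. If $s=0$ and $g\leq4$, then one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $g\geq3$ and $x_{g-1}=x_g$;
\item $g=4$, $s_2=3$, and $x_2=x_4$;
\item $s_{g-1}=3$, $x_{g-1}=x_g$, and $X_{g-1}$ is preceded by $\bn{010}$.
\end{enumerate}
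The mirror image holds for the left side, except that \textnormal{(c)} becomes
\begin{enumerate}
\item[\textnormal{(c$'$)}] $s_1=3$ and $x_2\geq x_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The neighbour of $G$ is a group of $\bn0$'s. So the inserted letter is $\bn1$, and $F$ contains $\bn{11}$ and avoids $\bn{00}$.

Let $s>0$. The extension creates a run $\bn{11}$ at the end of the transition, and this run is followed by $\bn{00}$. So $g\geq2$ by~\eqref{ThreeRuns}. If $g=2$, then $h=1$ and $s_1=s-1$. If also $x_2\geq3$, then $F$ ends with the new $\bn{11}$, and its last $3p+1$ letters meet four runs in a factor $\bn{11}$. This is impossible, so $x_2=2$.

Let $s=0$. If $F$ has no $\bn{11}$ to the right of the insertion, then~\eqref{ThreeRuns} gives $g\geq3$, and gives (a) when $g\leq4$. Otherwise the extension is (S5), and the insertion is the middle letter of a factor $\bn{11\,010\,11}$ of $F$. The last $2p-2$ letters of $L$ then begin at the start of a thick run of the periodic word, and contain $2h$ thick runs. So $g\geq2h$. If $g\leq4$ and $h=2$, we obtain (b). If $h=1$, we obtain $s_{g-1}=3$ and $x_{g-1}\geq x_g$. So far we have used only $\ell\geq2p-2$, so the mirror image holds on the left side. On the right side, $\ell\geq2p+1$ gives (c).
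\end{proof}

Define the \emph{surplus} of $G$ as the number of extensions selected by $G$, minus the number of its inner gaps of width $3$, minus the number of obstructions charged to it.

\begin{proposition}\label{Surplus}
The surplus of a group is at least the number of its sides.
\end{proposition}

\begin{proof}
If $g=1$, then nothing is charged to $G$, by Lemmas~\ref{Symmetric}--\ref{Intrusion}. Two side extensions of $G$ are distinct unless (S5) applies, and then (S5) supplies a second extension. So let $g\geq2$.

An inner gap of width $s$ provides $(s+1)/2$ extensions of type (S1). So after subtracting the gaps of width $3$, at least $g-1$ such extensions remain. Let $\delta\in\{0,1\}$ be the number of symmetric obstructions charged to $G$. The \emph{balance} of a side is $1$, minus $1$ if its side extension has an internal obstruction, minus $1$ if an intrusion is charged from that side. The surplus is at least
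\begin{equation}\label{Balance}
g-1-\delta+(\text{the sum of the balances})+E,
\end{equation}
where $E$ counts the extensions of types (S3) and (S4) that are not side extensions. Every balance is at least $-1$, and is at least $0$ if $g=2$.

If $G$ has one side, then $\delta=0$ and~\eqref{Balance} is at least $1$. So suppose that $G$ has two sides.

\textbf{Case I:} $g\geq5$. Since $\delta=0$ for odd $g$, we have $g-1-\delta\geq4$. So~\eqref{Balance} is at least $2$.

\textbf{Case II:} $g\in\{3,4\}$. Here $g-1-\delta\geq2$. A side of balance $-1$ has width $0$, and satisfies the conclusions of both Lemma~\ref{Internal} and Lemma~\ref{Intrusion}. On the right side, (a) and (c) contradict $x_{g-1}\neq x_g$. In case (b), Lemma~\ref{Internal} gives $s_3=3$ and $x_2=x_3\neq x_4$, again a contradiction. So only the left side can have balance $-1$, and only through (c$'$). Then $x_2>x_1$, and Lemma~\ref{Internal} gives $s_1=s_2=3$ and $x_2=x_3\geq3$, with $X_3$ followed by $\bn{010}$. So $G$ has no inner gap of width $1$, and (S4) applies to its second gap. Thus $E\geq1$, and~\eqref{Balance} is at least $2$.

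\textbf{Case III:} $g=2$. There are no internal obstructions. If an intrusion is charged from a side of positive width, then the nearest run of $G$ has length $2$, and lengthening it contributes $1$ to $E$. So~\eqref{Balance} is at least $3-\delta-\nu$, where $\nu$ counts the intrusions from sides of width $0$. We may assume that $\nu\geq1$, so that $s_1=3$. An intrusion from a right side of width $0$ satisfies (c), which forces the left side to have positive width. Hence $\nu=1$, and we may assume that $\delta=1$. By Lemma~\ref{Symmetric}, we have $x_1=x_2$, and the other side has width $2$. No intrusion is charged from that side, since $s_1\neq1$. So (S3), if $x_1=2$, or (S4), if $x_1\geq3$, makes a contribution to $E$ that we have not yet used. Thus~\eqref{Balance} is at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{None} for $n=2$]
Every obstruction that is not regular is charged to exactly one group. So the sum of all surpluses is the number of regular obstructions minus $N_3$. This sum is at most $2\tau-2$ by Proposition~\ref{Regular}, and at least $2\tau$ by Proposition~\ref{Surplus}. Hence some selected extension has no obstruction.
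\end{proof}

This completes the proofs of Theorems~\ref{None} and~\ref{Main}.

\section{Conclusion}

Mol, Rampersad, and Shallit~\cite{MRS} define the \emph{extremal repetition threshold} $\ERT(n)$ as the supremum of the real numbers $b$ for which arbitrarily long extremal $b^+$-free words exist over $\Sigma_n$. They also ask for the least $\alpha_n\in\Rext$ such that no extremal $\beta$-free word over $\Sigma_n$ exists for any $\beta\geq\alpha_n$. We have shown that
\[
\ERT(2)=3\qquad\text{and}\qquad\alpha_2=3^+,
\]
and that $\ERT(n)\leq3$ and $\alpha_n\leq3^+$ for all $n\geq3$. We do not expect the bounds for $n\geq3$ to be sharp. Our method needs a square in $w$ near each failed insertion, and such a square need not exist for smaller exponents. In particular, we leave the following question open.

\begin{problem}
Is there an extremal $\beta$-free word over $\Sigma_3$ for some $\beta$ with $2^+\leq\beta\leq3$?
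\end{problem}

The words of Proposition~\ref{Three} have hundreds of letters at each end, and we have not tried to make them short.

\begin{problem}
Find all lengths of extremal cube-free binary words, and in particular the least one.
\end{problem}

\end{document}
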